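\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gi}{Gr_{\mathrm{iso}}}
\newcommand{\hGi}{\widehat{Gr}_{\mathrm{iso}}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\rset}{r_{\mathrm{set}}}
\newcommand{\rsch}{r_{\mathrm{sch}}}
\newcommand{\rid}{r_{\mathrm{id}}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
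\DeclareMathOperator{\tr}{tr}

\title{Optimal universal equations for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seynnaeve and Tairi showed that a maximal isotropic Grassmannian in its Pl\"ucker embedding is the zero set of pullbacks of the equations of $\Gi(3,7)$ or $\Gi(4,8)$. We show that every isotropic Grassmannian $\Gi(k,n)$ is the zero set of pullbacks of a single quadric of rank $\max(3,n-2k+2)$, and that this rank is optimal. We also find the optimal rank for scheme-theoretic equations. In characteristic zero, the whole ideal is generated by pullbacks of one quadric that depends only on $n-2k$. Universality for Lagrangian Grassmannians holds in characteristic zero and fails in odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Kasman, Pedings, Reiszl and Shiota \cite{KPRS} proved that one equation suffices to describe all Grassmannians. In its Pl\"ucker embedding, $Gr(k,n)$ is the common zero set of the pullbacks of the Klein quadric, the equation of $Gr(2,4)$, along linear maps that preserve Grassmann cones.

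Let $\KK$ be an algebraically closed field with $\Char\KK\neq2$, let $n\geq3$ and $1\leq k\leq n/2$. The isotropic Grassmannian $\Gi(k,n)\subset\PP(\bw{k}\KK^n)$ consists of the $k$-planes on which a given nondegenerate quadratic form vanishes. Seynnaeve and Tairi \cite{ST} asked whether all these varieties can be defined by pulling back the equations of a fixed small one. Here and below, pullbacks are taken along linear maps that preserve the isotropic Grassmann cones. For $k=\lfloor n/2\rfloor$ they proved that $\Gi(3,7)$ and $\Gi(4,8)$ have this property set-theoretically, and they deduced that quadrics of rank four suffice. We treat all $k$ and find the smallest universal equation. Note that $\Gi(1,r)$ is the quadric of rank $r$.

\begin{theorem}\label{thm:rank}
The variety $\Gi(k,n)$ is set-theoretically defined by pullbacks of the equation of $\Gi(1,r)$ if and only if
\[
r\geq\max(3,\,n-2k+2).
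\]
The same holds scheme-theoretically, except that for $n-2k=3$ and $k\geq2$ the condition becomes $r\geq6$.
\end{theorem}

This settles the question for every choice of the small Grassmannian.

\begin{corollary}\label{cor:which}
Let $n_0\geq3$ and $1\leq k_0\leq n_0/2$. Then $\Gi(k,n)$ is set-theoretically defined by pulling back the equations of $\Gi(k_0,n_0)$ if and only if $n-2k\leq\max(1,n_0-2k_0)$.
\end{corollary}

So a family of isotropic Grassmannians has universal equations exactly when the \emph{corank} $m=n-2k$ is bounded on it. Our second theorem concerns the homogeneous ideal.

\begin{theorem}\label{thm:ideal}
Let $\rid(k,n)$ be the least $r$ such that pullbacks of the equation of $\Gi(1,r)$ generate the ideal of $\Gi(k,n)$.
\begin{enumerate}
\item If $\Char\KK=0$, then $\rid(k,n)\leq2^{\lceil m/2\rceil+2}$ for all $k$.
\item If $\Char\KK=0$, $k\geq2$ and $m\notin\{1,2,5,6,8\}$, then $\rid(k,n)\geq m+3$.
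\item If $m\leq1$, the ideal is generated by pullbacks of the equations of $\Gi(2,5)$. Moreover $\rid(k,n)=3$ if $\Char\KK\neq3$, and $\rid(k,n)=4$ if $\Char\KK=3$ and $n\geq5$.
\end{enumerate}
\end{theorem}

We do not know the best bound in (1), nor whether there is such a bound in positive characteristic when $m\geq2$. Our last theorem answers the question of \cite[Remark 4.5]{ST} about the Lagrangian Grassmannians $LG(p,2p)$ of symplectic spaces.

\begin{theorem}\label{thm:lag}
If $\Char\KK=0$, every $LG(p,2p)$ is scheme-theoretically defined by pulling back the equations of $LG(2,4)$. If $\Char\KK>2$, then for every $q$ there is a $p$ such that pullbacks of the equations of $LG(q,2q)$ do not define $LG(p,2p)$, even as a set.
\end{theorem}

The theorem of \cite{KPRS} was extended to Pl\"ucker varieties by Draisma and Eggermont \cite{DE}, and a parallel theory for the spinor embedding of maximal isotropic Grassmannians is developed in \cite{CDEST}. Pasini \cite{Pas} gives equations that cut out polar Grassmannians inside ordinary ones. The number $\rid$ is the rank index studied by Moon and Park \cite{MP}. Part (3) of Theorem~\ref{thm:ideal} needs no new idea: it combines the Cartan embedding, as suggested in \cite[Appendix A.2]{ST}, with the rank three quadrics of Han, Lee, Moon and Park \cite{HLMP}.

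\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and gives the lower bound in Theorem~\ref{thm:rank}. In Section~\ref{sec:main} we prove Main Theorem~\ref{thm:main}, which extends the contraction criterion \cite[Main Theorem 4.1]{ST} to non-maximal subspaces and to schemes. Section~\ref{sec:ranks} contains the upper bounds in Theorems~\ref{thm:rank} and~\ref{thm:ideal}. The bound for the ideal comes from a system of generators written in the Clifford algebra. Section~\ref{sec:counter} gives the counterexamples that complete these two theorems, and Section~\ref{sec:lag} proves Theorem~\ref{thm:lag}.

\section{Quadratic spaces and isotropic Grassmann cones}\label{sec:prelim}

\subsection{Cone preserving maps}
We follow the terminology of \cite[Section 3]{ST}. Let $V$ be an $n$-dimensional space with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$, and put $p=\lfloor n/2\rfloor$. We write $X=\Gi(k,V)$, with its reduced structure, and $\hat X=\hGi(k,V)\subset\bw{k}V$ for its affine cone. For $m=0$ the variety $X$ has two components, and we keep both. A linear map $\bw{k}V\to\bw{k'}V'$ is \emph{isotropic Grassmann cone preserving} (IGCP) if it sends $\hat X$ into $\hGi(k',V')$.

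Contraction with $v\in V$ is the map
\[
\varphi_v(v_1\wedge\dots\wedge v_k)=\sum_j(-1)^{j-1}\langle v,v_j\rangle\,v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_k ,
\]
which takes values in $\bw{k-1}v^\perp$. If $v\neq0$ is isotropic, then $V_v=v^\perp/\KK v$ is a quadratic space, and $\varphi_v$ followed by projection is an IGCP map
\[
\Phi_v:\bw{k}V\to\bw{k-1}V_v .
\]
It does not change the corank.

A quadric on $\bw{k}V$ has rank at most $r$ if and only if it is the pullback of the standard form on $\KK^r$ along a linear map. That map is IGCP if and only if the quadric vanishes on $X$. So the pullbacks of the equation of $\Gi(1,r)$ are exactly the quadrics of rank at most $r$ in the ideal $I(X)$.

\begin{definition}
We write $\rset(k,n)\leq\rsch(k,n)\leq\rid(k,n)$ for the least $r$ such that these quadrics define $X$ as a set, define $X$ as a projective scheme, or generate $I(X)$, respectively.
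\end{definition}

As in \cite{HLMP}, lower bounds come from linear sections.

\begin{lemma}\label{lem:mono}
For fixed corank $m$, each of $\rset$, $\rsch$ and $\rid$ is nondecreasing in $k$. Moreover $\rset(k,n)\geq\max(3,m+2)$.
\end{lemma}

\begin{proof}
Take isotropic $v,w$ with $\langle v,w\rangle=1$, identify $V_v$ with $\{v,w\}^\perp$, and put $X'=\Gi(k-1,V_v)$. The map $j(\eta)=w\wedge\eta$ is IGCP and $\Phi_v\circ j$ is the identity. Hence $j^*I(X)=I(X')$, and equations for $X$ in any of the three senses restrict to equations for $X'$ in the same sense. Restriction does not increase ranks.

If $m>0$, repeating this leads to the quadric $\Gi(1,m+2)$, for which $\rset=m+2$. If $m=0$, it leads to $\Gi(2,4)$, a union of two smooth conics in disjoint planes. This variety is not defined by quadrics of rank at most two, since those only define unions of linear spaces.
\end{proof}

\subsection{The action of the orthogonal group}
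Fix a hyperbolic basis $e_{\pm1},\dots,e_{\pm p}$, completed by a vector $e_0$ if $n$ is odd. Thus $\langle e_i,e_j\rangle$ is $1$ if $i=-j$ and $0$ otherwise. Put
\[
h_i=e_i\wedge e_{-i},\qquad\omega_0=e_1\wedge\dots\wedge e_k,\qquad M=\{e_{\pm1},\dots,e_{\pm k}\}^\perp .
\]
The diagonal torus of $SO(V)$ acts on $e_{\pm i}$ with weight $\pm\epsilon_i$, and on $\omega_0$ with weight $\lambda=\epsilon_1+\dots+\epsilon_k$. We write $\mu_i$ for the coordinates of a weight $\mu$. Let $B$ be the standard Borel subgroup. Its simple roots are the $\epsilon_i-\epsilon_{i+1}$, together with $\epsilon_p$ for odd $n$ and $\epsilon_{p-1}+\epsilon_p$ for even $n$. We denote root vectors by $E_\beta$.

\begin{lemma}\label{lem:lines}
If $m>0$, then $\bw{k}V$ is a simple $SO(V)$-module and $\KK\omega_0$ is its only $B$-stable line. If $m=0$, it is a direct sum $W_+\oplus W_-$ of two simple modules of equal dimension, and its only $B$-stable lines are spanned by $\omega_0$ and $e_1\wedge\dots\wedge e_{k-1}\wedge e_{-k}$.
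\end{lemma}

\begin{proof}
This is well known; here is an argument valid whenever $\Char\KK\neq2$. Let $u_1,\dots,u_n$ be an orthonormal basis. The wedges $u_I$ with $|I|=k$ are eigenvectors for the group of sign changes, with distinct characters, and signed permutations permute their lines transitively. So $\bw{k}V$ is a simple $O(V)$-module. If $m>0$, both facts remain true for the elements of determinant one. Now recall that a simple $SO(V)$-module has exactly one $B$-stable line. If $m=0$, the two given lines are $B$-stable and have different weights. So $\bw{k}V$ is not simple for the index two subgroup $SO(V)$, and by Clifford's theorem it splits into two conjugate simple summands.
\end{proof}

The variety $X$ is smooth. Its tangent space at $L$ consists of the maps $\phi:L\to V/L$ for which $\langle\phi(x),y\rangle$ is skew-symmetric. Hence the tangent space $T$ of $\hat X$ at $\omega_0$ is spanned by
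\begin{itemize}
\item $\omega_0$;
\item the vectors obtained from $\omega_0$ by replacing one factor with a vector of $M$;
\item the vectors $(h_i+h_j)\wedge\bigwedge_{l\leq k,\,l\neq i,j}e_l$ for $1\leq i<j\leq k$.
\end{itemize}

\section{Universality for all isotropic Grassmannians}\label{sec:main}

\subsection{Statement and consequences of the main result}
An $O(n-2)$-stable set of polynomials on $\bw{k-1}\KK^{n-2}$ can be transported to $\bw{k-1}V_v$, and the result does not depend on the isometry used.

\begin{maintheorem}\label{thm:main}
Let $k\geq3$ and $(k,n)\neq(3,7),(4,8)$. Let $\mathcal F$ be an $O(n-2)$-stable set of homogeneous polynomials that defines $\Gi(k-1,n-2)$ as a scheme. Then the polynomials $f\circ\Phi_v$, for $f\in\mathcal F$ and isotropic $v\neq0$, define $\Gi(k,V)$ as a scheme.

In particular, if $\omega\in\bw{k}V$ satisfies $\Phi_v(\omega)\in\hGi(k-1,V_v)$ for all such $v$, then $\omega\in\hGi(k,V)$.
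\end{maintheorem}

The two excluded pairs have corank at most one. Induction on $k$ and Lemma~\ref{lem:mono} therefore give the following.

\begin{corollary}\label{cor:reduce}
If $m\geq2$ and $k\geq2$, then $\rset(k,n)=\rset(2,m+4)$ and $\rsch(k,n)=\rsch(2,m+4)$.
\end{corollary}

\subsection{Structure of the proof}
The proof in \cite{ST} analyses an arbitrary solution $\omega$. We instead use Borel's fixed point theorem to reduce to a linear problem at the single point $\omega_0$, and then solve that problem by comparing weights.

\begin{lemma}\label{lem:local}
Let $Y\subset\PP(\bw{k}V)$ be an $O(V)$-stable closed subscheme containing $X$. If $X$ and $Y$ have the same tangent space at $[\omega_0]$, then $Y=X$.
\end{lemma}

\begin{proof}
By Witt's theorem the tangent spaces agree at every point of $X$. Since $X$ is smooth, the two schemes then agree in a neighbourhood of $X$. So $Y\setminus X$ is closed and $B$-stable. If it were nonempty, it would contain a $B$-fixed point. By Lemma~\ref{lem:lines}, all such points lie in $X$.
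\end{proof}

\subsection{Proof of the main theorem}
Let $Y$ be the scheme defined by the $f\circ\Phi_v$, and let $N\supseteq T$ be the common kernel of their differentials at $\omega_0$. By Lemma~\ref{lem:local} it suffices to show that $N=T$. Suppose that $N\neq T$. Both spaces are $B$-stable, so $N/T$ contains a $B$-stable line. Lifting it, we find a weight vector $\xi\in N\setminus T$, of weight $\mu$ say, with
\begin{equation}\label{eq:raise}
E_\beta\xi\in T\quad\text{for all positive roots }\beta .
\end{equation}

\begin{claim}\label{claim:neg}
We have $\mu_i\leq0$ for $i=1,\dots,k$.
\end{claim}

\begin{proof}
Otherwise $\mu_i=1$ for some $i\leq k$. Then $\xi=e_i\wedge\xi'$, where $\xi'$ does not involve $e_{\pm i}$, and likewise $\omega_0=e_i\wedge\omega'$. The map $\Phi_{e_{-i}}$ sends $\xi$ to $\xi'$ and $\omega_0$ to $\omega'\neq0$. Since $\xi\in N$, the hypothesis on $\mathcal F$ shows that $\xi'$ is tangent to the isotropic Grassmann cone at $\omega'$. Wedging with $e_i$ is IGCP, so $\xi\in T$, a contradiction.
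\end{proof}

\begin{claim}\label{claim:simple}
There is a simple root $\alpha$ such that $\mu+\alpha$ is a weight of $T$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:neg} and Lemma~\ref{lem:lines}, the line $\KK\xi$ is not $B$-stable. So the root subgroup of some simple root $\alpha$ moves $\xi$. The weights of $\bw{k}V$ have coordinates in $\{0,\pm1\}$, so this subgroup acts by $1+tE_\alpha+t^2E_\alpha^2/2$. Hence $E_\alpha\xi\neq0$, and \eqref{eq:raise} applies.
\end{proof}

Write $\mu+\alpha=\lambda-\gamma$, and put $|\nu|=\nu_1+\dots+\nu_k$ for any weight $\nu$. Claim~\ref{claim:neg} gives
\begin{equation}\label{eq:level}
k\leq|\lambda-\mu|=|\alpha|+|\gamma| .
\end{equation}
The description of $T$ shows that $|\gamma|\leq2$, with equality only for $\gamma=\epsilon_i+\epsilon_j$ with $i<j\leq k$. Also $|\alpha|\leq1$ if $m>0$, and $|\alpha|\in\{0,2\}$ if $m=0$. As $(3,7)$ and $(4,8)$ are excluded, only two cases remain.

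\smallskip
\emph{Case 1: $k=3$ and $n\geq8$.} Equality holds in \eqref{eq:level}, so $\mu_1=\mu_2=\mu_3=0$. We may assume that $\alpha=\epsilon_3-\epsilon_4$, after exchanging $e_4$ and $e_{-4}$ if necessary when $n=8$. Then $\mu=\epsilon_4$ and $\xi=e_4\wedge\sum_{j\neq4}c_jh_j$. For $i\leq3$, the root vector of $\epsilon_i-\epsilon_4$ acts by $e_4\mapsto e_i$ and $e_{-i}\mapsto-e_{-4}$. It sends $\xi$ to
\[
e_i\wedge\Big(c_ih_4+\sum_{j\neq i,4}c_jh_j\Big).
\]
By \eqref{eq:raise} this is a multiple of $e_i\wedge(h_1+h_2+h_3)$. Hence $c_i=0$ for $i\leq3$ and $c_j=0$ for $j>4$. So $\xi=0$, a contradiction.

\smallskip
\emph{Case 2: $k=3$ and $n=6$.} Here $\alpha=\epsilon_2+\epsilon_3$, and $\mu_1\leq0$ forces $\gamma=\epsilon_1+\epsilon_j$. Write $\{2,3\}=\{j,l\}$. Then $\mu=-\epsilon_j$ and $\xi=e_{-j}\wedge(ch_1+c'h_l)$. The root vectors of $\epsilon_1-\epsilon_l$ and $\epsilon_1+\epsilon_j$ send $\xi$ to
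\[
(c'-c)\,e_{-j}\wedge e_1\wedge e_{-l}\qquad\text{and}\qquad e_1\wedge(c'h_l-ch_j).
\]
The first vector lies in $T$ only if $c'=c$, and the second only if $c'=-c$. Again $\xi=0$. This proves Main Theorem~\ref{thm:main}.\qed

\section{Ranks of defining quadrics}\label{sec:ranks}

We use the following theorem of Ramanathan \cite{Ram}; see also \cite[Section 3.5]{BK}. The section ring of an ample line bundle on a flag variety $G/P$ is generated in degree one, and its relations are generated by quadrics.

\subsection{Maximal subspaces via the Cartan embedding}

\begin{prop}\label{prop:max}
If $m\leq1$, then $\rset(k,n)=\rsch(k,n)=3$, and Theorem~\ref{thm:ideal}(3) holds.
\end{prop}

\begin{proof}
Let $Z$ be a component of $X$ and $W\subseteq\bw{k}V$ its span. The highest weight of $W$ is twice a spin weight, so $\mathcal O_Z(1)=\mathcal L^2$ for the line bundle $\mathcal L$ of the Cartan embedding. The injection $W^*\to H^0(Z,\mathcal L^2)$ is bijective. In characteristic zero this follows from the Borel--Weil theorem, and both dimensions are independent of the characteristic by Lemma~\ref{lem:lines} and Kempf vanishing.

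Put $S=H^0(Z,\mathcal L)$. The section ring of $\mathcal L$ is $\Sym S/(J)$ for a subspace $J\subseteq\Sym^2S$. The coordinate ring of $Z\subset\PP(W)$ is its even part, and $W^*=\Sym^2S/J$. Write $[ab]\in W^*$ for the product of $a,b\in S$. It follows that the ideal of $Z$ in $\PP(W)$ is generated by the Veronese relations
\begin{equation}\label{eq:veronese}
[ad][bc]-[ab][cd],\qquad a,b,c,d\in S.
\end{equation}
If $m=0$, then $I(X)$ is generated by these relations for $W_+$ and $W_-$, together with the rank two quadrics $\psi_+\psi_-$, where $\psi_\pm\in W_\pm^*$. Thus $\rid\leq4$.

Following \cite{HLMP}, consider the quadrics $[aa][bb]-[ab]^2$, of rank at most three. By polarization their span contains $[aa][bc]-[ab][ac]$. On the open set $[aa]\neq0$ these imply all Veronese relations, and such open sets cover $\PP(W)$. So $\rsch\leq3$. Polarizing once more gives $2[ad][bc]-[ab][cd]-[ac][bd]$. Subtracting the same expression with $b$ and $d$ exchanged, we get three times \eqref{eq:veronese}. So $\rid\leq3$ if $\Char\KK\neq3$. Lemma~\ref{lem:mono} gives the matching lower bounds.

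For $n=5,6$ we have $Z=\PP^3$, so its cone consists of the symmetric $4\times4$ matrices of rank at most one. For any $n$, the map $\omega\mapsto([a_ia_j](\omega))_{i,j\leq4}$ is therefore an IGCP map to $\bw{2}\KK^5$, and so is $\omega\mapsto\operatorname{diag}(\psi_+(\omega),\psi_-(\omega),0,0)$. All generators above are pullbacks of $2\times2$ minors along such maps. Finally, in characteristic three the ideal of the second Veronese embedding of $\PP^3$ is not generated by quadrics of rank three \cite[Theorem 1.2]{HLMP}. This gives $\rid=4$ for $n=5$, for $n=6$ by restriction to $W_+$, and for larger $n$ by Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Isotropic planes}\label{sec:planes}
Let $k=2$, and view $\omega\in\bw{2}V$ as the skew-adjoint operator $v\mapsto\omega v=\varphi_v(\omega)$. The pullback along $\Phi_v$ of the quadratic form of $V_v$ is
\[
Q_v(\omega)=\langle\omega v,\omega v\rangle=-\langle\omega^2v,v\rangle ,
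\]
and it has rank at most $m+2$. The quadrics $Q_v$, for $v$ isotropic, all vanish at $\omega$ if and only if the operator $\omega^2$ is scalar.

\begin{prop}\label{prop:planes}
We have $\rsch(2,6)\leq4$, $\rset(2,7)\leq5$, and $\rsch(2,n)\leq\max(6,n-2)$.
\end{prop}

\begin{proof}
For $n=6$, the isomorphism $\bw{2}V\cong\mathfrak{so}_6\cong\mathfrak{sl}_4$ identifies the closed orbit $X$ with the variety of traceless matrices of rank one. This is a transversal hyperplane section of the Segre variety, so the $2\times2$ minors define it as a scheme.

Let $n=7$, and suppose that $\omega^2$ is scalar. A skew-adjoint operator in odd dimension is singular, so $\omega^2=0$. The image of $\omega$ is then isotropic and of even dimension, hence of dimension at most two. So $\omega\in\hat X$.

For the last assertion, let $Y$ be defined by the $Q_v$ and the Pl\"ucker relations of $Gr(2,V)$, which have rank six. Modulo $T$, a tangent vector to the Grassmann cone at $\omega_0$ has the form
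\[
\xi=a\,e_{-1}\wedge e_2+b\,e_1\wedge e_{-1}+c\,e_1\wedge e_{-2}.
\]
For $v=se_{-1}+te_{-2}$ we compute $\langle\omega_0v,\xi v\rangle=at^2-bst+cs^2$. If $\xi$ is tangent to $Y$, this vanishes for all $s,t$, and so $\xi=0$. By Lemma~\ref{lem:local}, $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The case $k=1$ is clear, and the case $m\leq1$ is Proposition~\ref{prop:max}. Otherwise Corollary~\ref{cor:reduce} reduces us to $k=2$. The upper bounds are then Proposition~\ref{prop:planes}. The lower bounds are Lemma~\ref{lem:mono} and the inequality $\rsch(2,7)\geq6$, proved in Proposition~\ref{prop:seven} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:which}]
Put $r_0=\max(3,n_0-2k_0+2)$. By Theorem~\ref{thm:rank}, $\Gi(k_0,n_0)$ is defined by pullbacks from $\Gi(1,r_0)$. By the proof of Lemma~\ref{lem:mono}, it has $\Gi(1,r_0)$ as a linear section. So pullbacks from these two varieties have the same zero set in $\bw{k}V$, and Theorem~\ref{thm:rank} applies.
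\end{proof}

\subsection{The ideal via the Clifford algebra}
In this subsection $\Char\KK=0$, $k\geq2$ and $m\geq1$. Let $C$ be the Clifford algebra of $V$, with $v^2=\langle v,v\rangle$; see \cite{Che}. We identify it with $\bigwedge V$ by antisymmetrization, and juxtaposition now denotes the Clifford product.

\begin{theorem}\label{thm:clifford}
The ideal $I(X)$ is generated by the coordinates of the quadratic maps $\omega\mapsto\omega a\omega$, for $a\in\bw{k-1}V\oplus\bw{k-2}V$.
\end{theorem}

We first recall some standard facts. Let $u_1,\dots,u_n$ be an orthonormal basis, let $\varepsilon_i$ be the operator $u_i\wedge\cdot$, and let $\iota_i=\varphi_{u_i}$ be its adjoint. For $a\in\bw{d}V$ we have
\begin{equation}\label{eq:cliff}
\begin{gathered}
u_ia=(\varepsilon_i+\iota_i)a,\qquad au_i=(-1)^d(\varepsilon_i-\iota_i)a,\\
\sum_iu_iau_i=(-1)^d(n-2d)a .
\end{gathered}
\end{equation}
On $\bigwedge V\otimes\bigwedge V$ consider the operators
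\[
A=\sum\varepsilon_i\otimes\varepsilon_i,\quad A^*=\sum\iota_i\otimes\iota_i,\quad D=\sum\varepsilon_i\otimes\iota_i,\quad D^*=\sum\iota_i\otimes\varepsilon_i .
\]
From $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$ we get $A^*A-AA^*=n-d-e$ and $D^*D-DD^*=e-d$ on $\bw{d}V\otimes\bw{e}V$. In the basis $u_I\otimes u_J$ these operators are integer matrices and $*$ is transposition. By positivity, on $\bw{d}V\otimes\bw{e}V$:
\begin{equation}\label{eq:inj}
\begin{aligned}
&A\text{ is injective if }d+e<n,&\quad&A^*\text{ is injective if }d+e>n,\\
&D\text{ is injective if }d<e,&&D^*\text{ is injective if }d>e.
\end{aligned}
\end{equation}
For $d\leq e$ and $d+e\leq n$, let $V_{[e,d]}$ be the common kernel of $A^*$ and $D^*$ in $\bw{d}V\otimes\bw{e}V$. It is the space of traceless tensors whose Young diagram has columns of lengths $e$ and $d$. By Weyl's construction \cite[Section 19.5]{FH}, $V_{[e,d]}$ is a simple $O(V)$-module that does not occur in $V^{\otimes s}$ for $s<d+e$, and $V_{[k,k]}$ has highest weight $2\lambda$.

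\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
To $\theta=\sum x_j\otimes y_j\in\bw{k}V\otimes\bw{k}V$ attach the map
\[
f_\theta:C\to C,\qquad f_\theta(a)=\sum x_jay_j .
\]
The assignment $\theta\mapsto f_\theta$ is $O(V)$-equivariant. It is also injective. Indeed, for even $n$ the algebra $C$ is a matrix algebra. For odd $n$ it maps onto a matrix algebra, injectively on its even part and on its odd part. Let $\mathcal N$ be the module of all $\theta$ such that $f_\theta$ vanishes on $\bw{k-1}V\oplus\bw{k-2}V$. Since $I(X)$ is generated by quadrics, by duality it suffices to show that
\[
\mathcal N=\Span\{\omega\otimes\omega\mid\omega\in\hat X\}.
\]

\emph{Step 1: $\omega\otimes\omega\in\mathcal N$ for $\omega\in\hat X$.} Let $\omega\neq0$, and let $a$ be a product of fewer than $k$ vectors. The isotropic subspace of $\omega$ contains some $v\neq0$ orthogonal to all of them. Then $\omega=\omega'v=\pm v\omega'$ for some $\omega'$, and $vav=\pm av^2=0$. So $\omega a\omega=0$.

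\smallskip
\emph{Step 2: two relations.} Let $f=f_\theta$. By the last formula in \eqref{eq:cliff},
\[
\sum_iu_if(u_ia)=(-1)^km\,f(a)=\sum_if(au_i)u_i .
\]
Suppose that $a$ is homogeneous and $f(a)=0$. Since $f$ preserves parity, we obtain $\sum_i(\varepsilon_i\pm\iota_i)f(\varepsilon_i\pm\iota_i)a=0$, with equal signs in the two factors. Adding and subtracting gives
\begin{equation}\label{eq:rec}
\sum_i(\varepsilon_if\varepsilon_i+\iota_if\iota_i)a=0,\qquad\sum_i(\varepsilon_if\iota_i+\iota_if\varepsilon_i)a=0 .
\end{equation}
We view the component $f_{d,e}:\bw{d}V\to\bw{e}V$ of $f$ as an element of $\bw{d}V\otimes\bw{e}V$. Precomposing with $\iota_i$ then means applying $\varepsilon_i$ to the first factor, and vice versa.

\smallskip
\emph{Step 3: if $\theta\in\mathcal N$, then $f_\theta$ vanishes on $\bw{d}V$ for all $d<k$.} We use descending induction on $d$, so we may assume that $f=f_\theta$ vanishes in degrees $d+1$ and $d+2$. Applying \eqref{eq:rec} to all $a\in\bw{d+1}V$ gives $Df_{d,e}=0$ and $Af_{d,e}=0$ for every $e$. Either $d<e$ or $d+e\leq2d<n$. In both cases $f_{d,e}=0$ by \eqref{eq:inj}.

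\smallskip
\emph{Step 4: every simple submodule $\mathcal N'\subseteq\mathcal N$ contains $\omega_0\otimes\omega_0$.} Choose $(d,e)$ with $d$ minimal such that $\theta\mapsto(f_\theta)_{d,e}$ is nonzero on $\mathcal N'$. By Step 3, $d\geq k$. For $\theta\in\mathcal N'$, applying \eqref{eq:rec} to all $a\in\bw{d-1}V$ gives $D^*f_{d,e}=0$ and $A^*f_{d,e}=0$. By \eqref{eq:inj} we have $d\leq e$ and $d+e\leq n$, and so $\mathcal N'\cong V_{[e,d]}$. But $\mathcal N'\subseteq V^{\otimes2k}$, which forces $d+e\leq2k$ and hence $d=e=k$. Thus $\mathcal N'$ contains a nonzero vector of weight $2\lambda$. Every such vector in $\bw{k}V\otimes\bw{k}V$ is a multiple of $\omega_0\otimes\omega_0$.

\smallskip
As $\mathcal N$ is semisimple, Step 4 shows that it is generated by $\omega_0\otimes\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}(1)]
For $k=1$ we have $\rid=m+2$, and $m=0$ is covered by Proposition~\ref{prop:max}. Otherwise Theorem~\ref{thm:clifford} applies. By Lemma~\ref{lem:lines} we may restrict to elements $a=v_1\cdots v_d$, where $d\in\{k-1,k-2\}$ and the $v_i$ form a basis of an isotropic subspace. Since $C$ is semisimple, $I(X)$ is generated by the quadrics
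\[
Q(\omega)=\sigma(\omega a\omega s),
\]
where $S$ is a simple $C$-module, $s\in S$ and $\sigma\in S^*$.

The module $S$ is the exterior algebra of a maximal isotropic subspace containing the $v_i$, and $a$ acts on it by wedge multiplication. So $a$ has rank $\rho=2^{p-d}\leq2^{\lfloor m/2\rfloor+2}$. Writing $a=\sum_{j=1}^\rho s_j\otimes\sigma_j$ in $S\otimes S^*$, we get
\[
Q(\omega)=\sum_{j=1}^\rho\sigma(\omega s_j)\,\sigma_j(\omega s).
\]
Hence $\rk Q\leq2\rho$, which is the required bound for odd $m$. For even $m$ we may take $s$ in one of the two half-spin modules. Then $\omega s$ lies in a fixed half-spin module, on which $a$ has rank $\rho/2$ because $d<p$. So $\rk Q\leq\rho$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{The hypotheses of the main theorem}
Over $\mathbb C$, the last assertion of Main Theorem~\ref{thm:main} fails for $(k,n)=(3,7)$ and $(4,8)$ by \cite[Section 5]{ST}. For $k=2$, its hypothesis says that the operator $\omega^2$ of Section~\ref{sec:planes} is scalar. This holds for $h_1+\dots+h_p$ if $n$ is even, and for $e_1\wedge e_2+e_3\wedge e_4$ if $n\geq8$. Neither vector is decomposable. In the two remaining cases, $n=5$ and $n=7$, the assertion is true by the argument given for $n=7$ in Proposition~\ref{prop:planes}.

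\subsection{Quadrics of rank five in dimension seven}

\begin{prop}\label{prop:seven}
We have $\rsch(2,7)\geq6$.
\end{prop}

\begin{proof}
Let $Q\in I(X)$ be a quadric of rank at most five, and let $\psi$ be its differential at $\omega_0$. We show that $\psi$ vanishes on $\bw{2}M$. This suffices, since $\bw{2}M\not\subseteq T$. We may assume that $\psi\neq0$. Then $Q$ has rank at most three on its tangent hyperplane $\ker\psi$, which contains $T$.

For $x,y\in M$, the vectors
\begin{align*}
v_1&=e_1+x-\tfrac12\big(\langle x,x\rangle e_{-1}+\langle x,y\rangle e_{-2}\big),\\
v_2&=e_2+y-\tfrac12\big(\langle x,y\rangle e_{-1}+\langle y,y\rangle e_{-2}\big)
\end{align*}
span an isotropic plane. The part of degree two in $(x,y)$ of the identity $Q(v_1\wedge v_2)=0$ reads
\[
Q(x\wedge e_2+e_1\wedge y)=c_1\langle x,x\rangle+c_2\langle x,y\rangle+c_3\langle y,y\rangle-\psi(x\wedge y)
\]
for some constants $c_i$. So the right side is a form of rank at most three on $M\oplus M$. After an $SL_2$-substitution in $(x,y)$, we may assume that $c_2=0$, and that $c_3=0$ if $c_1=0$. In an orthonormal basis of $M$ the form has matrix
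\[
\begin{pmatrix}c_1I&R\\-R&c_3I\end{pmatrix},
\]
where $R$ is the skew $3\times3$ matrix of $-\psi(x\wedge y)/2$. Suppose that $R\neq0$. Then $R$ has rank two, so $R^2$ is nonzero and singular, and hence not scalar. The displayed matrix has rank $4$ if $c_1=0$, and rank $3+\rk(c_1c_3I+R^2)\geq4$ otherwise. This is a contradiction.
\end{proof}

\subsection{The ideal and Hurwitz's theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}(2)]
By Lemma~\ref{lem:mono} we may assume that $k=2$ and $n\geq7$, with $n\notin\{9,10,12\}$. The decomposition of curvature tensors \cite[Section 1.G]{Bes} gives
\[
\Sym^2\bw{2}V=\bw{4}V\oplus\Sym^2V\oplus V_{[2,2]} .
\]
The quadrics in $I(X)$ form the first two summands, and the first consists of the Pl\"ucker relations. Explicitly, each quadric $Q\in I(X)$ determines a unique self-adjoint operator $F$ with
\[
Q(x\wedge y)=\langle Fx,x\rangle\langle y,y\rangle-2\langle Fx,y\rangle\langle x,y\rangle+\langle x,x\rangle\langle Fy,y\rangle ,
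\]
and every self-adjoint $F$ occurs. It suffices to show that $\rk Q\leq n-2$ implies $\tr F=0$. So suppose that $\tr F\neq0$ and $Q(\omega)=\langle\phi(\omega),\phi(\omega)\rangle$ for a linear map $\phi:\bw{2}V\to\KK^{n-2}$.

\smallskip
\emph{Step 1: $F^2$ is scalar and $F$ is not.} Let $\langle x,x\rangle=1$ and $c=\langle Fx,x\rangle$. On $x^\perp$, the form $y\mapsto Q(x\wedge y)$ equals $\langle(F+c)y,y\rangle$. It is degenerate, because its rank is at most $n-2$. Hence $F$ is not scalar, and $\langle(F+c)^{-1}x,x\rangle=0$ if $F+c$ is invertible. Now fix $c$ with $F\pm c$ invertible. A general point of the irreducible quadric $\langle(F-c)x,x\rangle=0$ is not isotropic, so after rescaling it satisfies the conditions above. Thus $\langle(F+c)^{-1}x,x\rangle$ vanishes on this quadric. So $(F+c)^{-1}$ is a multiple of $F-c$, and $F^2$ is scalar.

\smallskip
\emph{Step 2: two composition formulas.} As $\tr F\neq0$, we may rescale so that $F^2=1$. The eigenspaces $V_\pm$ of $F$ are orthogonal, and their dimensions $n_\pm$ are positive and distinct. With $G(x,y)=\langle x,x\rangle\langle y,y\rangle-\langle x,y\rangle^2$, we have
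\begin{equation}\label{eq:gram}
Q(x\wedge y)=2G(x_+,y_+)-2G(x_-,y_-).
\end{equation}
For general $x$, this form in $y$ has rank $n-2$ and radical $\Span\{x_+,x_-\}$. So $y\mapsto\phi(x\wedge y)$ is surjective, and its kernel is this radical. It follows that $\phi(V_+\wedge V_-)=0$. The spaces $U_\pm=\phi(\bw{2}V_\pm)$ therefore span $\KK^{n-2}$, and by \eqref{eq:gram} they are orthogonal. Hence they are nondegenerate and complementary. Since \eqref{eq:gram} gives $\dim U_\pm\geq n_\pm-1$, equality holds. Thus
\[
\langle x,x\rangle\langle y,y\rangle=\langle x,y\rangle^2\pm\tfrac12\langle\phi(x\wedge y),\phi(x\wedge y)\rangle\qquad(x,y\in V_\pm)
\]
writes a product of two sums of $n_\pm$ squares as a sum of $n_\pm$ squares of bilinear forms. By Hurwitz's theorem \cite{Hur}, $n_\pm\in\{1,2,4,8\}$. As $n_+\neq n_-$, we get $n\in\{3,5,6,9,10,12\}$, a contradiction.
\end{proof}

\section{Lagrangian Grassmannians}\label{sec:lag}

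Now let $V$ be symplectic of dimension $2p$, with symplectic basis $e_{\pm1},\dots,e_{\pm p}$. We define $h_i$, $\omega_0$ and $\Phi_v$ as before, with $k=p$. Let $W\subseteq\bw{p}V$ be the span of the Lagrangian Grassmann cone. As in \cite{ST}, linear maps that preserve these cones are called LGCP.

\subsection{Characteristic zero}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:lag}]
We use induction on $p$, the cases $p\leq2$ being trivial. Let $Y$ be the scheme defined by all pullbacks from $LG(2,4)$. If a linear form $\psi$ vanishes on $W$, then $\omega\mapsto\psi(\omega)h_1\in\bw{2}\KK^4$ is LGCP, and it pulls the linear equation of $LG(2,4)$ back to $\psi$. So $Y\subseteq\PP(W)$. Since $W$ is a simple $Sp(V)$-module, the proof of Lemma~\ref{lem:local} applies inside $\PP(W)$.

If $Y\neq LG(p,2p)$, we therefore find $\xi\in W$ of weight $\mu$ as in Section~\ref{sec:main}. By induction, Claims~\ref{claim:neg} and~\ref{claim:simple} hold with the same proofs. So all coordinates of $\lambda-\mu=\alpha+\gamma$ are positive. Here $\alpha$ is $\epsilon_i-\epsilon_{i+1}$ or $2\epsilon_p$, and $\gamma$ is $0$ or $\epsilon_i+\epsilon_j$ with $i\leq j$. This forces $p=3$ and $\mu=-\epsilon_3$, so $\xi=e_{-3}\wedge(ch_1+c'h_2)$. As in Case 2 of that proof, the root $\epsilon_1-\epsilon_2$ gives $c'=c$. Contraction with the symplectic form kills $W$, which gives $c'=-c$. So $\xi=0$, a contradiction.
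\end{proof}

\subsection{Counterexample in odd characteristic}
Let $\Char\KK=\ell>2$. For $e\geq1$, put $s=\ell^e-1$ and $p=2s$, and consider
\[
\theta=\sum_{I\subset\{1,\dots,p\},\ |I|=s}h_I,\qquad h_I=\bigwedge_{i\in I}h_i .
\]
This is the $s$-th divided power of $h_1+\dots+h_p$. It is $Sp(V)$-invariant, hence not decomposable, and $\Phi_{e_{-1}}(\theta)=0$. The corresponding ordinary power is used in \cite[Remark 4.5]{ST} to show that the maps $\Phi_v$ do not suffice. We show that no other LGCP maps help.

\begin{claim}\label{claim:span}
We have $\theta\in W$.
\end{claim}

\begin{proof}
The vector
\[
h_a-h_b=(e_a+e_b)\wedge(e_{-a}-e_{-b})+e_a\wedge e_{-b}-e_b\wedge e_{-a}
\]
is a combination of Lagrangian planes in $\Span\{e_{\pm a},e_{\pm b}\}$. So $W$ contains $\bigwedge_j(h_{a_j}-h_{b_j})$ for every partition of $\{1,\dots,p\}$ into pairs $\{a_j,b_j\}$. These products span the Specht module of shape $(s,s)$. By James's kernel intersection theorem \cite[Corollary 17.18]{Jam}, that module is the common kernel of the maps
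\[
h_I\mapsto\sum_{J\subset I,\ |J|=s-i}h_J,\qquad1\leq i\leq s .
\]
In the image of $\theta$ every coefficient equals $\binom{s+i}{i}$. This is divisible by $\ell$, because adding $i$ to $\ell^e-1$ in base $\ell$ produces a carry.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:lag}. Its proof is modelled on rigidity theorems of Cartan--Fubini type over $\mathbb C$, as in \cite{HM}. A degree bound makes the argument work in characteristic $\ell$.

\begin{prop}
If $q<p$, then every LGCP map $\Psi:\bw{p}V\to\bw{q}\KK^{2q}$ sends $\theta$ into the Lagrangian Grassmann cone.
\end{prop}

\begin{proof}
For a symmetric matrix $A$, put $\omega(A)=\bigwedge_i(e_i+\sum_jA_{ij}e_{-j})$. These vectors span $W$, and their coordinates are the minors of $A$, up to sign. So $g(A)=\Psi(\omega(A))$ has degree at most one along every line $A+txx^T$. Let $t_1,t_2,\dots$ be the coordinates of $A$ in a basis of symmetric matrices of rank one. By Claim~\ref{claim:span} we may assume that $g\neq0$ and that the rational map $[g]$ to projective space is not constant.

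\smallskip
\emph{Case 1: the differential of $[g]$ has rank at most one everywhere.} Say that $[g]$ depends on $t_1$. Then $g=a+t_1b$, where $a$ and $b$ are functions of the other variables and are generically linearly independent. For $j>1$, the rank condition puts $\partial a/\partial t_j$ and $\partial b/\partial t_j$ in $\Span\{a,b\}$. Since $a$ and $b$ have degree at most one in $t_j$, this plane does not depend on $t_j$. So it is constant and equals $\Psi(W)$. It lies in the cone, because all $a+t_1b$ do, and it contains $\Psi(\theta)$.

\smallskip
\emph{Case 2: the differential has rank at least two somewhere.} We show that $\Psi(\theta)=0$. As $\theta$ is invariant, we may compose $\Psi$ with symplectic automorphisms on both sides. So we may assume that the point is $A=0$ and that
\[
g(A)=\delta(A)\,\omega(f(A)),\qquad\delta(0)\neq0,\qquad f=f_1+f_2+\cdots,
\]
where $f_d$ is homogeneous of degree $d$, with values in the symmetric $q\times q$ matrices. Up to sign, $\delta$ and the entries of $\delta f$ are coordinates of $g$.

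Write $\partial_x$ for the derivative in the direction $xx^T$. The map $[g]$ sends $A+txx^T$ to a line or a point, and two subspaces on a line of a Grassmannian meet in codimension at most one. Hence the matrix $\partial_xf$ has rank at most one. By unique factorization, $f_1(xx^T)=c(x)\,u(x)u(x)^T$ for a polynomial $c$ and a polynomial vector $u$ with $\deg c+2\deg u=2$. The linear map $f_1$ has rank at least two, so $f_1(A)=PAP^T$ for a $q\times p$ matrix $P$ of rank at least two.

View symmetric $q\times q$ matrices as quadratic forms, so that $\partial_xf_1=(Px)^2$. Suppose that $f_d$ is the first nonzero term after $f_1$. If $Px\neq0$, the $2\times2$ minors of $\partial_xf$ show that all values of $\partial_xf_d$ are divisible by the linear form $Px$.

If $d=2$, it follows that $\partial_x\partial_yf_2=2H(x,y)\,Px\cdot Py$ for a rational function $H$. The product $Px\cdot Py$ vanishes only in codimension at least two, so $H$ is a polynomial, and hence a symmetric bilinear form. Writing $H$ also for its matrix, we get $f_2(A)=PAHAP^T$. The substitution $A\mapsto A(1+HA)^{-1}$ is induced by an element of $Sp(V)$, and it removes $f_2$. So we may assume that $d\geq3$.

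For general $x,y,z$, the values of $\partial_x\partial_y\partial_zf_d$ are quadratic forms divisible by the three pairwise independent forms $Px$, $Py$ and $Pz$. So all third derivatives of $f_d$ vanish. On the other hand, $\delta(0)f_d$ is the lowest homogeneous part of $\delta f-\delta f_1$, which has degree at most two in each $t_i$. Since $\ell>2$ and $d\geq3$, such a polynomial has a nonzero third derivative. This contradiction shows that $f(A)=PAP^T$.

Now $\delta(A)PAP^T$ has degree at most one along every line $A+txx^T$, so $\delta$ is constant along those with $Px\neq0$. These directions span, and so $\delta$ is constant. Since $q<p$, we may assume, after acting by $GL_p\subset Sp(V)$, that the first column of $P$ is zero. By the Cauchy--Binet formula, $g(A)$ is then a linear function of the minors of $A$ that avoid the first row and column. These are the coordinates of $\Phi_{e_{-1}}(\omega(A))$. Hence $\Psi|_W$ factors through $\Phi_{e_{-1}}$, and $\Psi(\theta)=0$ by Claim~\ref{claim:span}.
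\end{proof}

\end{document}
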